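\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=25mm,vmargin=30mm]{geometry}

\numberwithin{equation}{section}
\setlist[enumerate,1]{leftmargin=*,label=(\roman*),ref=\roman*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\U{\mathrm{U}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fq{\mathfrak{q}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fu{\mathfrak{u}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
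\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\ep{\varepsilon}
\newcommand\half{\tfrac{1}{2}}

\title{A local proof of Ichino's theorem on theta lifts for real unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ichino determined the theta lifts of tempered representations of real unitary groups by a global method based on Arthur's multiplicity formula.
We give a short local proof of his results.
The case of (limits of) discrete series follows from one long exact sequence for the nilpotent Lie algebra homology of the Fock model.
No previously known theta lift and no nonvanishing criterion is needed.
\end{abstract}

\maketitle

\section{Introduction}

Howe's theta correspondence \cite{howe} attaches to an irreducible representation $\pi$ of $\U(p,q)$ a representation $\theta_{r,s}(\pi)$ of $\U(r,s)$, which is either irreducible or zero.
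Put $n=p+q$ and $m=r+s$.
Explicit formulas for $\theta_{r,s}(\pi)$ were found by Kashiwara--Vergne \cite{kave} when one of the groups is compact, by Li \cite{li} when $m \ge n$ and $\pi$ is a sufficiently regular discrete series representation, and by Paul \cite{paul1,paul2} when $|m-n| \le 1$.
For tempered $\pi$ and arbitrary signatures, Atobe \cite{atobe} decided when the lift vanishes, and Ichino \cite{ichino} identified it when it does not.
Ichino's main result is the following (the formulas are in Theorem \ref{t:lds}).

\begin{thm}
\label{t:intro}
If $\pi$ is a (limit of) discrete series representation of $\U(p,q)$ and $\theta_{r,s}(\pi) \ne 0$, then $\theta_{r,s}(\pi)$ is an explicit cohomologically induced representation $A_\fq(\lambda)$ in the weakly fair range.
For $m \le n+1$ it is again a (limit of) discrete series representation.
\end{thm}

The proof in \cite{ichino} embeds $\pi$ in an automorphic representation and compares two real places by means of Arthur's multiplicity formula, on which the result was stated to be conditional.
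It also uses the Rallis inner product formula, explicit $p$-adic theta lifts and $A$-packets, the local Gan--Gross--Prasad conjecture, and the formulas and criterion of Li, Paul and Atobe.

In this paper, we prove Theorem \ref{t:intro} without any of these ingredients.
Apart from Howe duality, we use only standard properties of Lie algebra homology and cohomological induction.
The argument also gives more.
For $m \ge n$ it shows that the \emph{big} theta lift equals $A_\fq(\lambda)$, whether or not the latter vanishes.
For $m<n$ it shows that the conditions on $\pi$ found in \cite{ichino} are sufficient as well as necessary.
We also reprove Ichino's extension to all tempered representations (Theorem \ref{t:temp}).
There we keep his use of the induction principle and of an irreducibility theorem of Matumoto, and we replace Atobe's criterion by a direct argument.

Here is the idea.
The big theta lift of $\pi$ is a weight space in the $\fn$-homology of the Fock model, where $\fn$ is the nilradical of a Borel subalgebra of $\gl_n$.
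The Fock model is a polynomial ring in an $n \times m$ matrix of variables, and we treat one row at a time.
We first modify the module in the first row so that one variable becomes invertible.
It is then induced from a parabolic subalgebra of $\gl_m$, and its homology is computed by a Koszul complex.
The Zuckerman functor for $\U(r,s)$ gives back the Fock model, together with one error term.
The outcome is a long exact sequence (Proposition \ref{p:key}).
For $m \ge n$ the error term vanishes and the theorem follows at once.
For $m<n$ it deletes entries of the Harish-Chandra parameter, and a count of homological degrees shows which ones.

This exact sequence is an analogue, for $\theta$-stable parabolic subalgebras, of Kudla's filtration \cite{kudla}, and our induction is modelled on the use of that filtration in the $p$-adic case, as in \cite{ag}.
An archimedean filtration for real parabolic subgroups is given by Geng--Xue \cite{gx}, and higher theta lifts were studied by Adams--Prasad--Savin \cite{aps}.
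Zuckerman functors have been related to theta lifts before, notably by Adams \cite{adams}, Wallach--Zhu \cite{wz} and Ma \cite{ma}.
The device that lets the Weyl algebra act on derived Zuckerman functors is due to Duflo--Vergne \cite{dv} and Mili\v{c}i\'c--Pand\v{z}i\'c \cite{mp}.

\subsection*{Notation}

Outside \S \ref{s:temp}, representations are $(\fg,K)$-modules, and $\fg$ is a complexified Lie algebra.
For $c \in \frac12 \Z$, we write $X[c]$ for the twist of $X$ by $\det^c$.
Compact groups are tacitly replaced by connected finite covers on which such twists make sense.
Since these groups are connected, every $\fg$-map between $(\fg,K)$-modules is a $(\fg,K)$-map.
Throughout,
\[
 n=p+q, \qquad m=r+s, \qquad k=n-m.
\]

\section{Local theta lifting}

In this section, we fix our model of the Weil representation.

\subsection{The Fock model}

Choose signs $\ep_1,\dots,\ep_n$, of which $p$ are $+$, and realize $G=\U(p,q)$ as the isometry group of $\sum_i \ep_i |z_i|^2$.
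Put $K = G \cap \U(n)$ and $\fg=\gl_n$.
In the same way, signs $\ep'_1,\dots,\ep'_m$ define $G'=\U(r,s)$, $K'$ and $\fg'=\gl_m$.

Let $\cA$ be the Weyl algebra with generators $x_{ia}$ and $y_{ia} = \partial/\partial x_{ia}$, where $1 \le i \le n$ and $1 \le a \le m$.
The matrix units of $\fg$ and $\fg'$ map to the elements
\[
 E_{ij} = \sum_{a} x_{ia} y_{ja} + \frac{m}{2} \delta_{ij}, \qquad
 E'_{ab} = \sum_{i} x_{ia} y_{ib} + \frac{n}{2} \delta_{ab}
\]
of $\cA$, and the two images commute.
The Fock model is the $\cA$-module
\[
 \omega = \C[\, x_{ia} \ (\ep_i = \ep'_a), \ y_{ia} \ (\ep_i \ne \ep'_a) \,],
\]
where $x_{ia}$ acts by $-\partial/\partial y_{ia}$ if $\ep_i \ne \ep'_a$.
Reversing all the signs $\ep_i$ and $\ep'_a$ changes neither $\omega$ nor the groups.

Fix integers $m_0 \equiv m$ and $n_0 \equiv n \bmod 2$.
As in \cite[\S 4.1]{ichino}, we use the Weil representation attached to
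\[
 \chi_V(z) = (z/|z|)^{m_0}, \qquad \chi_W(z) = (z/|z|)^{n_0}, \qquad \psi(t) = e^{-2\pi\sqrt{-1}t}.
\]
Its Harish-Chandra module is $\omega \otimes (\det^{m_0/2} \boxtimes \det^{n_0/2})$; see \cite{kave,konno}.

\begin{lem}
\label{l:capelli}
Let $k>0$.
The central element of $U(\fg)$ whose value on the infinitesimal character $\lambda$ is $\prod_i (\lambda_i - \frac{k-1}{2})$ maps to zero in $\cA$.
\end{lem}

\begin{proof}
This is a case of Capelli's identity.
The algebra $\cA$ acts faithfully on $\C[x_{ia}]$, which is a sum of irreducible $\fg$-modules with highest weights $(\mu_1,\dots,\mu_m,0,\dots,0) + (\frac m2,\dots,\frac m2)$.
For each of them, the $(m+1)$-st coordinate of the infinitesimal character is $\frac{k-1}{2}$.
\end{proof}

\subsection{Theta lifts}

For an irreducible representation $\pi$ of $G$, write the maximal $\pi$-isotypic quotient of the Weil representation as $\pi \boxtimes \Theta_{r,s}(\pi)$.
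The space of $(\fg,K)$-maps from the Weil representation to $\pi$ is the linear dual of $\Theta_{r,s}(\pi)$.
By \cite[Theorem 2.1]{howe}, $\Theta_{r,s}(\pi)$ has finite length, and if it is nonzero, then it has a unique irreducible quotient $\theta_{r,s}(\pi)$.
Otherwise we put $\theta_{r,s}(\pi)=0$.

\section{Representations of real unitary groups}

In this section, we encode cohomologically induced representations by words and recall the facts about them that we need.

\subsection{Words}

A \emph{letter} is a symbol $c^{(p',q')}$ with an \emph{entry} $c \in \frac12\Z$ and a \emph{signature} $(p',q') \in \Z_{\ge 0}^2$.
Letters of signature $(0,0)$ are omitted, and we abbreviate $c^+ = c^{(1,0)}$ and $c^- = c^{(0,1)}$.
A \emph{word} is a possibly empty sequence
\[
 w = c_1^{(p_1,q_1)} \cdots c_l^{(p_l,q_l)}
\]
such that $c_1 \ge \dots \ge c_l$ and the numbers $c_i + \frac12(p_i+q_i)$ are congruent modulo $\Z$.
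Its signature is $\sum_i (p_i,q_i)$.
We call $w$ \emph{simple} if all its letters have the form $c^\pm$.
We call it \emph{reduced} if it is simple and no two consecutive letters are equal.
Thus in a reduced word, the letters with a given entry have alternating signs.

We obtain $\bar w$ from $w$ by interchanging $p_i$ and $q_i$ for all $i$, we obtain $w^*$ by reversing the order and negating the entries, and we obtain $w[c]$ by adding $c$ to the entries.

\subsection{Cohomologically induced representations}

Let $\fq = \fl \oplus \fu$ be a $\theta$-stable parabolic subalgebra of $\fg$, with Levi subgroup $L$ and opposite $\bar\fq$.
Let $\Gamma^j$ be the derived Zuckerman functors from $(\fg,L \cap K)$-modules to $(\fg,K)$-modules.
For a representation $Z$ of $L$, put
\[
 \cL^j(Z) = \Gamma^{S+j} \big( U(\fg) \otimes_{\bar\fq} (Z \otimes \C_{\rho(\fu)}) \big), \qquad S = \dim (\fu \cap \fk).
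\]
By the duality between the Zuckerman and Bernstein functors \cite[Chapter III]{kv}, this is the module denoted by $\cL_{S-j}(Z \otimes \C_{-\rho(\fu)})$ in \cite{kv}.

A word $w$ of signature $(p,q)$ determines a block upper triangular $\fq$ with $L = \prod_i \U(p_i,q_i)$, and the character $\C_\lambda = \boxtimes_i \det^{c_i}$ of $L$.
Put
\[
 A(w) = \cL^0(\C_\lambda) = A_\fq(\lambda - \rho(\fu)).
\]
The inequalities $c_1 \ge \dots \ge c_l$ say exactly that this module is in the weakly fair range.
We use the following standard facts.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item \label{A1}
We have $\cL^j(\C_\lambda)=0$ for $j \ne 0$, and $A(w)$ is unitary of finite length, possibly zero (\cite[Theorem 7.1]{vogan}; see also \cite{kv}).
\item \label{A2}
If $w$ is simple, then $A(w) \ne 0$ if and only if $w$ is reduced.
Up to twist, the $A(w)$ with $w$ reduced are precisely the (limits of) discrete series representations, and they are irreducible \cite[\S XI.8]{kv}.
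\end{enumerate}

Now let $c^\ep$ be a letter with $\ep = \pm$, and take $\fq$ of type $(1,n-1)$ with $\ep_1 = \ep$.
For a representation $X$ of the second factor of $L$, put
\[
 c^\ep \times X = \cL^0(\C_c \boxtimes X).
\]
We say that $X$ is \emph{$c$-bounded} if it has a finite filtration with quotients $A(w')$ such that $c^\ep w'$ is a word.

\begin{lem}
\label{l:stages}
If $X$ is $c$-bounded, then $\cL^j(\C_c \boxtimes X) = 0$ for $j \ne 0$.
The functor $c^\ep \times {}$ preserves short exact sequences of $c$-bounded modules, and $c^\ep \times A(w') = A(c^\ep w')$ whenever $c^\ep w'$ is a word.
\end{lem}

\begin{proof}
For $X = A(w')$, apply \eqref{A1} to $w'$ and to $c^\ep w'$, and use induction in stages \cite[Corollary 11.86]{kv}.
The rest follows from the long exact sequence of the functors $\Gamma^j$.
\end{proof}

\subsection{Tempered representations}
\label{ss:tempered}

Let $I(\xi_1,\dots,\xi_d,\pi_0)$ denote normalized parabolic induction from the Levi subgroup $(\C^\times)^d \times \U(p-d,q-d)$.
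Consider unitary characters $\xi_i$ of $\C^\times$ such that
\begin{equation}
\label{eq:parity}
 \xi_i|_{\R^\times} \ne \sgn^{n-1} \qquad (1 \le i \le d).
\end{equation}
If $\pi_0$ is a (limit of) discrete series representation, then $I(\xi_1,\dots,\xi_d,\pi_0)$ is irreducible and tempered, and every irreducible tempered representation has this form \cite{kz}.
By Matumoto \cite[Theorem 3.3.1]{matumoto}, the irreducibility persists when $\pi_0$ is any nonzero $A_\fq(\lambda)$ in the weakly fair range.

\section{Statement of the main theorems}

In this section, we give the precise form of Theorem \ref{t:intro} and its extension to tempered representations.

\subsection{Setup}
\label{ss:setup}

Let $w$ be a simple word of signature $(p,q)$ with entries in $\Z + \frac{k-1}{2}$.

Suppose that $k \le 0$.
Choose a factorization $w = w_+ w_-$ in which the entries of $w_+$ are $\ge 0$ and those of $w_-$ are $\le 0$.
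Let $(p^\pm,q^\pm)$ be the signature of $w_\pm$, and put
\[
 w^\uparrow = w_+ \, 0^{(r_0,s_0)} \, \bar w_-, \qquad (r_0,s_0) = (r-p^+-q^-, \ s-p^--q^+).
\]
We agree that $A(w^\uparrow) = 0$ if $r_0<0$ or $s_0<0$.

Suppose that $k \ge 0$ and that $w$ is reduced.
There is a unique factorization
\[
 w = w_+ u_1 \cdots u_k w_-
\]
in which the entries of $w_+$ are $> \frac{k-1}{2}$, those of $u_j$ are equal to $\frac{k+1}{2}-j$, and those of $w_-$ are $< -\frac{k-1}{2}$.
Consider the following conditions:
\begin{enumerate}[label=(C\arabic*),ref=C\arabic*]
\item \label{C1} every $u_j$ is nonempty;
\item \label{C2} for all $i<j$, the last letter of $u_i$ and the first letter of $u_j$ have the same sign;
\item \label{C3} the word $w^\downarrow = w_+ u_1^\flat \cdots u_k^\flat \bar w_-$ has signature $(r,s)$, where $u_j^\flat$ is $u_j$ without its last letter.
\end{enumerate}
Note that $w^\downarrow$ is reduced.

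\subsection{Explicit description of theta lifts}

\begin{thm}
\label{t:lds}
Let $\pi = A(w)[\frac{m_0}{2}]$ be a (limit of) discrete series representation of $\U(p,q)$, where $w$ is reduced.
\begin{enumerate}
\item \label{lds1}
If $m \ge n$, then
\[
 \Theta_{r,s}(\pi) = \theta_{r,s}(\pi) = A(w^\uparrow)[\tfrac{n_0}{2}].
\]
\item \label{lds2}
If $m<n$, then $\theta_{r,s}(\pi) \ne 0$ if and only if \eqref{C1}, \eqref{C2}, \eqref{C3} hold, and in that case
\[
 \theta_{r,s}(\pi) = A(w^\downarrow)[\tfrac{n_0}{2}].
\]
\end{enumerate}
\end{thm}

For $m \le n+1$ the resulting word is simple.
Hence Theorem \ref{t:intro} follows from Theorem \ref{t:lds} and \eqref{A2}.

\begin{rem}
Theorem \ref{t:lds} contains all of \cite[Theorem 4.1]{ichino}, where $\pi$ is given by a weight $\lambda$ and a Borel subalgebra $\fq(x)$.
To obtain $w$, attach the sign $+$ to the first $p$ coordinates of $\lambda$ and the sign $-$ to the others, subtract $\frac{m_0}{2}$, and list the coordinates in decreasing order of $x$.
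The cases $m \ge n$ of that theorem are then \eqref{lds1}, with the zero entries placed in $w_-$.
For $m<n$, the pairs $(p_i,q_i)$ and $(r_i,s_i)$ there are the signatures of $u_i$ and $u_i^\flat$.
When $k \ge 2$, condition \eqref{C2} says that there is a sign with which $u_1,\dots,u_{k-1}$ end and $u_2,\dots,u_k$ begin.
The two values of this sign give the two lists of conditions on $p_i-q_i$ and $x$ in that theorem.
\end{rem}

\begin{thm}
\label{t:temp}
Let $\pi = I(\xi_1,\dots,\xi_d,\pi_0)$ be an irreducible tempered representation of $\U(p,q)$, written as in \S \ref{ss:tempered}.
Then $\theta_{r,s}(\pi) \ne 0$ if and only if $d \le \min\{r,s\}$ and $\theta_{r-d,s-d}(\pi_0) \ne 0$, and in that case
\[
 \theta_{r,s}(\pi) = I(\xi_1 \chi_V^{-1} \chi_W, \dots, \xi_d \chi_V^{-1} \chi_W, \theta_{r-d,s-d}(\pi_0)).
\]
\end{thm}

\section{Homology of the Fock model}

In this section, we express the big theta lift as a homology group and prove the exact sequence that computes it.

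\subsection{Theta lifts as homology groups}

Let $w = \lambda_1^{\ep_1} \cdots \lambda_n^{\ep_n}$ be a simple word of signature $(p,q)$ with entries in $\Z+\frac{k-1}{2}$, and use its signs to realize $G$.
Let $T$ be the diagonal torus and $\fb = \ft \oplus \fn$ the upper triangular Borel subalgebra.
Put $\rho = \rho(\fn)$ and $S = \dim(\fn \cap \fk)$.
For $i \in \Z$ and an $\cA$-module $X$ on which $\ft$ acts semisimply, define the $\fg'$-modules
\[
 \cH_i(w,X) = H_{S+i}(\fn,X)_{\lambda+\rho}, \qquad \cH_i^{r,s}(w) = \cH_i(w,\omega),
\]
where the subscript $\lambda+\rho$ denotes a weight space.
Thus $\cH_i^{r,s}(w)$ is a representation of $G'$.

\begin{lem}
\label{l:homology}
If $w$ is reduced, then $\Theta_{r,s}(A(w)[\frac{m_0}{2}]) \cong \cH_0^{r,s}(w)[\frac{n_0}{2}]$.
\end{lem}

\begin{proof}
Since $\lambda$ is dominant, the Verma module $U(\fg) \otimes_{\bar\fb} \C_{\lambda+\rho}$ is irreducible.
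It is therefore isomorphic to $P = \Hom_\fb(U(\fg),\C_{\lambda+\rho})_{T\text{-finite}}$.
By \eqref{A1}, $\Gamma^j P$ is $A(w)$ for $j=S$ and zero otherwise.
As $\Gamma$ is right adjoint to the exact forgetful functor, every $(\fg,K)$-module $X$ has a spectral sequence $\Ext^i_{\fg,K}(X,\Gamma^j P) \Rightarrow \Ext^{i+j}_{\fg,T}(X,P)$.
Together with Shapiro's lemma, this gives
\[
 \Hom_{\fg,K}(X,A(w)) \cong \Ext^S_{\fg,T}(X,P) \cong \Ext^S_{\fb,T}(X,\C_{\lambda+\rho}) \cong \big( H_S(\fn,X)_{\lambda+\rho} \big)^*,
\]
naturally in $X$.
Take $X=\omega$ and pass to $K'$-finite vectors.
We find that the two modules in the lemma have isomorphic contragredients.
The first is admissible, so they are isomorphic.
\end{proof}

\subsection{A key proposition}

Write $w = c^\ep w_1$.
Put $m_+ = r$ and $m_- = s$.
Let $(r_1,s_1)$ be $(r-1,s)$ if $\ep=+$ and $(r,s-1)$ if $\ep=-$, and put
\[
 e = \#\{ \text{letters of $w$ with sign $-\ep$} \} - m_\ep.
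\]
If $m_\ep = 0$, we interpret $\cH_i^{r_1,s_1}(w_1)$ as zero.

\begin{prop}
\label{p:key}
\begin{enumerate}
\item \label{key1}
If $k>0$ and $c<\frac{k-1}{2}$, then $\cH_i^{r,s}(w) = 0$ for all $i$.
\item \label{key2}
Assume that $c \ge \frac{k-1}{2}$ and that $\cH_i^{r_1,s_1}(w_1)$ is $c$-bounded for all $i$.
Then there is an exact sequence
\[
 \cdots \to B_i \to \cH_i^{r,s}(w) \to O_i \to B_{i-1} \to \cdots,
\]
where
\[
 O_i = c^\ep \times \cH_i^{r_1,s_1}(w_1), \qquad
 B_i =
 \begin{cases}
  0 & \text{if $c > \frac{k-1}{2}$;} \\
  \cH_{i-e}^{r,s}(w_1[\half])[-\half] & \text{if $c = \frac{k-1}{2}$.}
 \end{cases}
\]
\end{enumerate}
\end{prop}

By the Casselman--Osborne theorem \cite{co}, the center of $U(\fg)$ acts on $H_*(\fn,\omega)_{\lambda+\rho}$ through the infinitesimal character $\lambda$.
So \eqref{key1} follows from Lemma \ref{l:capelli}.

The rest of the section proves \eqref{key2}.
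Reversing all signs if necessary, we assume that $\ep=+$, so that $e=q-r$.
We order the columns so that $\ep'_a=+$ exactly for $a \le r$.
Let $\cA_0 \subset \cA$ be the Weyl algebra generated by $x_{1a}, y_{1a}$ with $a \le r$, and consider the $\cA_0$-modules
\[
 F = \C[x_{11},\dots,x_{1r}], \qquad F^\delta = \C[y_{11},\dots,y_{1r}], \qquad N = \C[x_{11}^{\pm1}, y_{12},\dots,y_{1r}],
\]
the last one only when $r \ge 1$.
We have $\omega = F \otimes Y$, where $Y$ is the Fock model in the remaining variables.
Define two more $\cA$-modules by
\[
 \omega^\delta = F^\delta \otimes Y, \qquad M = N \otimes Y.
\]
We first compute their homology, and then relate them to $\omega$.

\subsection{Two Koszul complexes}

Write $\fn = \fn_1 \ltimes \fu$, where $\fu$ is the abelian ideal spanned by $E_{12},\dots,E_{1n}$ and $\fn_1 \subset \gl_{n-1}$.
If $S_1$ and $\rho_1$ are the analogues of $S$ and $\rho$ for $w_1$, then
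\begin{equation}
\label{eq:shifts}
 S = S_1 + p-1, \qquad \rho = \big( \tfrac{n-1}{2}, \ \rho_1 - (\half,\dots,\half) \big).
\end{equation}
By the Hochschild--Serre spectral sequence, we may first take the $\fu$-homology, in the eigenspace $E_{11} = c+\frac{n-1}{2}$, and then take the $\fn_1$-homology.
In both cases below, the first step leaves at most one degree, so the spectral sequence degenerates.
Let $\omega'$ be the Fock model in the rows $2,\dots,n$.

\begin{lem}
\label{l:closed}
We have $\cH_{i+r}(w,\omega^\delta) \cong B_i$.
\end{lem}

\begin{proof}
We have $\omega^\delta = \C[y_{11},\dots,y_{1m}] \otimes \omega'$.
On polynomials of degree $d$ in the first factor, $E_{11}$ acts by $-d-\frac m2$.
Hence its largest eigenvalue on $\bigwedge^\bullet \fu \otimes \omega^\delta$ is $n-1-\frac m2 = \frac{k-1}{2}+\frac{n-1}{2}$.
This settles the case $c>\frac{k-1}{2}$.
If $c = \frac{k-1}{2}$, the eigenspace that we need is $\bigwedge^{n-1} \fu \otimes 1 \otimes \omega'$.
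It lies in degree $n-1$, and as a $\gl_{n-1} \times \fg'$-module it is $\omega' \otimes (\det^{-1} \boxtimes \det^{-1/2})$.
By \eqref{eq:shifts}, we get $\cH_l(w,\omega^\delta) \cong \cH^{r,s}_{l-q}(w_1[\half])[-\half]$ for all $l$.
Take $l=i+r$.
\end{proof}

If $r=0$, then $\omega = \omega^\delta$ and $O_i = 0$, and Lemma \ref{l:closed} proves the proposition.
From now on, assume that $r \ge 1$.
Let $\fq' = \fl' \oplus \fu'$ be the upper triangular parabolic subalgebra of $\fg'$ of type $(1,m-1)$.
Then $\rho(\fu') = (\frac{m-1}{2},-\frac12,\dots,-\frac12)$ and $\dim(\fu' \cap \fk') = r-1$.
Put $H = L' \cap K' = \U(1) \times \U(r-1) \times \U(s)$.
Note that $M$ is a $(\fg',H)$-module.

\begin{lem}
\label{l:open}
We have
\[
 \cH_i(w,M) \cong U(\fg') \otimes_{\bar\fq'} \big( (\C_c \boxtimes \cH_i^{r-1,s}(w_1)) \otimes \C_{\rho(\fu')} \big).
\]
\end{lem}

\begin{proof}
We have $M = \C[x_{11}^{\pm1},y_{12},\dots,y_{1m}] \otimes \omega'$.
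The subspace $M^0 = \C[x_{11}^{\pm1}] \otimes \omega'$ is the common kernel of $x_{12},\dots,x_{1m}$, and it is stable under $\fb$ and $\bar\fq'$.
Filter $M$ by the degree in $y_{12},\dots,y_{1m}$.
For $a \ge 2$, the leading term of $E'_{1a}$ is multiplication by $x_{11} y_{1a}$.
Since $x_{11}$ is invertible, it follows that
\[
 M = U(\fg') \otimes_{\bar\fq'} M^0.
\]
This induction is exact and commutes with $\fb$, so it suffices to compute the homology of $M^0$ as a $\bar\fq'$-module.

Write $\omega' = \Omega \otimes \omega_1$, where $\Omega$ involves the first column and $\omega_1$ is the Fock model for $\U(p-1,q) \times \U(r-1,s)$.
On $M^0$, the element $E_{1j}$ with $j \ge 2$ acts by $x_{11} y_{j1}$.
If $\ep_j=+$, then $y_{j1}$ is differentiation in one variable of $\Omega$; it is surjective, with kernel the constants in that variable.
If $\ep_j=-$, then $y_{j1}$ is multiplication by one variable of $\Omega$; it is injective, with cokernel the constants in that variable.
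By the K\"unneth formula, $H_*(\fu,M^0)$ is concentrated in degree $p-1$, where it is equal to
\[
 \bigoplus_{d \in \Z} z_d \otimes \omega_1, \qquad
 z_d = \Big( \bigwedge_{j \ge 2, \ \ep_j=+} E_{1j} \Big) \otimes x_{11}^d \otimes 1.
\]
On the $d$-th summand, we have
\[
 E_{11} = d+p-\tfrac m2, \qquad E'_{11} = d-q+\tfrac n2.
\]
Both $\gl_{n-1}$ and $\gl_{m-1}$ act on the line spanned by the class of $z_d$ with weight $(-\frac12,\dots,-\frac12)$.
The nilradical of $\bar\fq'$ acts by zero on the homology, because it commutes with $E_{11}$ and lowers the eigenvalue of $E'_{11}$, while $E'_{11}-E_{11}$ is the scalar $\frac{m-n}{2}$.

As $c \in \Z+\frac{k-1}{2}$, exactly one $d$ gives $E_{11} = c+\frac{n-1}{2}$, and for this $d$ we have $E'_{11} = c+\frac{m-1}{2}$.
Taking $\fn_1$-homology and using \eqref{eq:shifts}, we obtain the lemma.
\end{proof}

\subsection{Zuckerman functors}

We recall the formula of Duflo--Vergne.
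Let $\cB$ be an algebra with a locally finite action of $K'$, whose derivative is given by commutators with an equivariant Lie algebra map $\fk' \to \cB$.
Let $X$ be a $\cB$-module on which the action of the Lie algebra of $H$ integrates to a locally finite action of $H$.
Let $R(K')$ be the space of $K'$-finite functions on $K'$, and view $R(K') \otimes X$ as a space of $X$-valued functions.
The pair $(\fk',H)$ acts on it by left translation tensored with its action on $X$.
This commutes with the action
\[
 (\beta f)(g) = (g \cdot \beta) f(g) \qquad (\beta \in \cB, \ g \in K')
\]
of $\cB$.
So the relative cochain complex
\[
 D^\bullet(X) = C^\bullet(\fk',H; R(K') \otimes X)
\]
is a bounded complex of $\cB$-modules, whose terms are exact functors of $X$.
For $\cB = U(\fk')$ or $U(\fg')$, its cohomology is $\Gamma^\bullet X$; see \cite{dv}, \cite[\S 1]{mp}.

We also use this for $\cB = \cA$ and $\cB = \cA_0$.
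In the second case, $\fk'$ acts through $\gl_r$, by the elements $x_{1a}y_{1b}+\frac12\delta_{ab}$.
Two properties are immediate from the formulas.
First, $K'$-invariant elements of $\cB$ act pointwise on functions.
Second, since $K'$ acts on $Y$, the map sending $f \otimes v$ to the function $g \mapsto f(g) \otimes gv$ is an isomorphism
\begin{equation}
\label{eq:tensor}
 D^\bullet(N) \otimes Y \cong D^\bullet(M)
\end{equation}
of complexes of $\cA$-modules.

\begin{lem}
\label{l:bott}
The complex $D^\bullet(N)$ has an $\cA_0$-stable subcomplex whose only cohomology is $F$ in degree $r-1$, and such that the only cohomology of the quotient is $F^\delta$ in degree $2r-2$.
\end{lem}

\begin{proof}
If $r=1$, then $D^\bullet(N) = N = \C[x_{11}^{\pm1}]$, and $N/F \cong F^\delta$.
Assume that $r \ge 2$.
The Euler operator $\sum_{a \le r} x_{1a} y_{1a}$ is $K'$-invariant.
For $d \in \Z$, let $N_d$ be its eigenspace in $N$ with eigenvalue $d$.
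As in the proof of Lemma \ref{l:open}, $N_d$ is a generalized Verma module for $\gl_r$ of type $(1,r-1)$.
It is generated by $x_{11}^{d+r-1}$, which has lowest weight $(d+r-\frac12,-\frac12,\dots,-\frac12)$.
Its infinitesimal character is therefore
\[
 \big( d+\tfrac r2, \ \tfrac{r-2}{2}, \tfrac{r-4}{2}, \dots, -\tfrac{r-2}{2} \big).
\]
By the algebraic Borel--Weil--Bott theorem \cite[\S IV.11]{kv}, $\Gamma^j N_d$ vanishes except in two cases:
\begin{itemize}
\item $d \ge 0$ and $j=r-1$, when it has the dimension of $\operatorname{Sym}^d \C^r$;
\item $d \le -r$ and $j=2r-2$, when it has the dimension of $\operatorname{Sym}^{-d-r} \C^r$.
\end{itemize}
Thus the Euler operator has the same eigenvalues and multiplicities on $\Gamma^{r-1} N$ as on $F$.
A nonzero vector of eigenvalue $0$ is killed by every $y_{1a}$, so it generates a copy of the simple module $F$.
Comparing multiplicities gives $\Gamma^{r-1} N \cong F$.
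In the same way, a nonzero vector of eigenvalue $-r$ in $\Gamma^{2r-2} N$ is killed by every $x_{1a}$, and $\Gamma^{2r-2} N \cong F^\delta$.
The truncation $\tau_{\le r-1} D^\bullet(N)$ is the required subcomplex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}\eqref{key2}]
Consider the bounded double complex of $\fg'$-modules
\[
 \big( {\textstyle\bigwedge^l} \fn \otimes D^j(M) \big)_{\lambda+\rho} = D^j \big( ( {\textstyle\bigwedge^l} \fn \otimes M )_{\lambda+\rho} \big).
\]
The equality holds because $\fb$ maps to $K'$-invariant elements of $\cA$.
Place this term in homological degree $(l-S)-(j-r+1)$, and let $T_i$ be the homology of the total complex.

Take the $\fn$-homology first.
By Lemma \ref{l:open}, the resulting spectral sequence has $E^2$-terms $\cL^j(\C_c \boxtimes \cH_i^{r-1,s}(w_1))$, in total degree $i-j$.
These vanish for $j \ne 0$ by Lemma \ref{l:stages}.
Hence $T_i \cong O_i$.

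On the other hand, by \eqref{eq:tensor} and Lemma \ref{l:bott}, $D^\bullet(M)$ has an $\cA$-stable subcomplex with cohomology $\omega$ in degree $r-1$, whose quotient has cohomology $\omega^\delta$ in degree $2r-2$.
This gives an exact sequence
\[
 \cdots \to \cH_{i+r}(w,\omega^\delta) \to \cH_i(w,\omega) \to T_i \to \cH_{i+r-1}(w,\omega^\delta) \to \cdots.
\]
Now apply Lemma \ref{l:closed}.
\end{proof}

\section{Proof of Theorem \ref{t:lds}\eqref{lds1}}

In this section, we assume that $k \le 0$.
For every simple word $w = w_+ w_-$ as in \S \ref{ss:setup}, we show by induction on $n$ that
\begin{equation}
\label{eq:up}
 \cH_0^{r,s}(w) \cong A(w^\uparrow), \qquad \cH_i^{r,s}(w) = 0 \quad (i \ne 0).
\end{equation}
If $n=0$, then $\omega$ is the trivial representation $A(0^{(r,s)})$, and \eqref{eq:up} holds.

Let $n>0$ and put $i^* = n+1-i$.
The automorphism $x_{ia} \mapsto y_{i^*a}$, $y_{ia} \mapsto -x_{i^*a}$ of $\cA$ sends $E_{ij}$ to $-E_{j^*i^*}$ and $E'_{ab}$ to $-E'_{ba}$.
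It preserves $\fb$, and it pulls back $\omega$ to the Fock model for the signs $(\ep_{i^*})$ and $(-\ep'_a)$.
Hence $\cH_i^{s,r}(w^*)$ is the pullback of $\cH_i^{r,s}(w)$ under $X \mapsto -{}^t\!X$.
The same pullback takes $A(w^\uparrow)$ to $A\big( (\overline{w^\uparrow})^* \big)$, which is the module that \eqref{eq:up} assigns to $w^* = w_-^* w_+^*$ and $(s,r)$.
So we may replace $w$ by $w^*$ if necessary, and assume that $w_+$ is nonempty.

Write $w = c^\ep w_1$.
Then $c \ge 0 > \frac{k-1}{2}$, so $B_i=0$ for all $i$.
If $m_\ep=0$, then $r_0$ or $s_0$ is negative, and Proposition \ref{p:key} gives $\cH_i^{r,s}(w)=0$ for all $i$, as required.
Otherwise, \eqref{eq:up} holds for $w_1$ and $(r_1,s_1)$ by induction, with the same $(r_0,s_0)$.
The module $A(w_1^\uparrow)$ is $c$-bounded, since $c \ge 0$.
Proposition \ref{p:key} and Lemma \ref{l:stages} now give $\cH_i^{r,s}(w)=0$ for $i \ne 0$ and
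\[
 \cH_0^{r,s}(w) \cong c^\ep \times A(w_1^\uparrow) = A(w^\uparrow).
\]
This proves \eqref{eq:up}.

By Lemma \ref{l:homology}, we conclude that $\Theta_{r,s}(\pi) \cong A(w^\uparrow)[\frac{n_0}{2}]$.
This module is semisimple by \eqref{A1}, and it has a unique irreducible quotient unless it is zero.
So it equals $\theta_{r,s}(\pi)$, and Theorem \ref{t:lds}\eqref{lds1} follows.

\section{Proof of Theorem \ref{t:lds}\eqref{lds2}}

In this section, we assume that $k \ge 0$ and that $w = w_+ u_1 \cdots u_k w_-$ is reduced.
The case $k=0$, which is covered by \eqref{eq:up}, serves as the base of our inductions.

\subsection{Composition factors}

A \emph{marking} $J$ of $w$ is a choice of one letter in each $u_j$.
Let $w_J$ be the word obtained from $w$ by deleting the marked letters and replacing $w_-$ by $\bar w_-$.
We call $J$ \emph{admissible} if $w_J$ is reduced of signature $(r,s)$.
For a marked letter $t$ of sign $\ep$, put
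\begin{align*}
 e(t) = {} & \#\{ \text{letters of $w$ with sign $-\ep$ to the right of $t$} \} \\
 & - \#\{ \text{letters of $w_J$ with sign $\ep$ that come from the right of $t$} \},
\end{align*}
and let $d(J)$ be the sum of $e(t)$ over all marked letters.

\begin{lem}
\label{l:factors}
The module $\cH_i^{r,s}(w)$ has finite length, and each of its composition factors is $A(w_J)$ for an admissible $J$ with $d(J)=i$.
The same holds for the modules $O_i$ and $B_i$ when $k>0$ and $w$ has first entry $c \ge \frac{k-1}{2}$.
\end{lem}

\begin{proof}
We use induction on $n$.
For $k=0$, the only marking is empty and the claim is \eqref{eq:up}.
Let $k>0$ and write $w = c^\ep w_1$.
By Proposition \ref{p:key}\eqref{key1}, we may assume that $c \ge \frac{k-1}{2}$.
By induction, each $\cH_i^{r_1,s_1}(w_1)$ is $c$-bounded.
So Proposition \ref{p:key}\eqref{key2} applies, and it suffices to treat $O_i$ and $B_i$.

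The markings $J$ of $w$ that leave the first letter unmarked correspond to the markings $J_1$ of $w_1$.
Here $w_J = c^\ep (w_1)_{J_1}$ and $d(J) = d(J_1)$.
By induction, Lemma \ref{l:stages} and \eqref{A2}, the admissible ones account for all composition factors of $O_i$.

Suppose that $c = \frac{k-1}{2}$.
For the word $w_1[\half]$, the integer $k$ is replaced by $k-1$.
Its factorization is obtained from that of $w$ by taking the rest of $u_1$ as the positive part and $u_2,\dots,u_k$ as the middle strings.
Hence the markings $J$ of $w$ that mark the first letter $t$ correspond to the markings $J_1$ of $w_1[\half]$, and $w_J[\half] = (w_1[\half])_{J_1}$.
If $J$ is admissible, then $w_J$ has $m_\ep$ letters of sign $\ep$, so that $e(t)=e$ and $d(J) = e + d(J_1)$.
By induction, these markings account for all composition factors of $B_i$.
\end{proof}

\begin{lem}
\label{l:degree}
Every admissible marking satisfies $d(J) \ge 0$.
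If one of them has $d(J)=0$, then \eqref{C1}, \eqref{C2}, \eqref{C3} hold.
Conversely, under these conditions, the marking by the last letters of the $u_j$ is admissible, and $e(t)=0$ for each marked letter $t$.
\end{lem}

\begin{proof}
Let $J$ be admissible.
Its existence implies \eqref{C1}.
Each $u_j$ alternates in sign and $w_J$ is reduced, so the marked letter of $u_j$ is its first or its last.
Let $t$ be the marked letter of $u_i$, with sign $\ep$.
We split $e(t)$ into the following contributions.
\begin{itemize}
\item
The word $w_-$ contributes $0$, because its signs are reversed in $w_J$.
\item
The letters of $u_i$ to the right of $t$ alternate, starting with $-\ep$.
They contribute $0$ if $u_i$ ends with the sign $\ep$, and $1$ otherwise.
\item
Let $j>i$, and let $\eta$ be the marked sign in $u_j$.
If $u_j$ has odd length, it contributes $0$ for $\eta=\ep$ and $1$ for $\eta=-\ep$.
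If $u_j$ has even length, it contributes $1$ for $\eta=\ep$ and $0$ for $\eta=-\ep$.
When $\eta$ is the last sign of $u_j$, this means that the contribution vanishes exactly if $u_j$ begins with $\ep$.
\end{itemize}
All contributions are nonnegative.
They vanish for all $t$ if and only if each marked letter has the same sign as the last letter of its string and \eqref{C2} holds.
In that case $w_J$ and $w^\downarrow$ have the same signature, which gives \eqref{C3}.
The converse follows from the same count.
\end{proof}

By Lemmas \ref{l:homology}, \ref{l:factors} and \ref{l:degree}, the conditions \eqref{C1}, \eqref{C2}, \eqref{C3} are necessary for $\theta_{r,s}(\pi) \ne 0$.

\subsection{The irreducible quotient}

Assume now that the three conditions hold.
We show by induction on $n$ that $A(w^\downarrow)$ is a quotient of $\cH_0^{r,s}(w)$.
For $k=0$ this is \eqref{eq:up}.
Let $k>0$ and write $w = c^\ep w_1$.
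By \eqref{C1} we have $c \ge \frac{k-1}{2}$, so the exact sequence of Proposition \ref{p:key} is available, as in the proof of Lemma \ref{l:factors}.

Suppose first that the initial letter $c^\ep$ is not the last letter of $u_1$.
Then $w_1$ satisfies the three conditions for $(r_1,s_1)$, and $w^\downarrow = c^\ep w_1^\downarrow$.
By induction, $\cH_0^{r_1,s_1}(w_1)$ maps onto $A(w_1^\downarrow)$, and the kernel is $c$-bounded by Lemma \ref{l:factors}.
So $O_0$ maps onto $A(w^\downarrow)$ by Lemma \ref{l:stages}.
Lemmas \ref{l:factors} and \ref{l:degree} give $B_{-1}=0$, so that $\cH_0^{r,s}(w)$ maps onto $O_0$.

Suppose next that $c^\ep$ is the last letter of $u_1$, so that $w_+$ is empty and $u_1=c^\ep$.
Then $w_1$ has no marking, and $O_i=0$ for all $i$ by Lemma \ref{l:factors}.
Moreover $e=0$ by Lemma \ref{l:degree}.
Hence
\[
 \cH_0^{r,s}(w) \cong B_0 = \cH_0^{r,s}(w_1[\half])[-\half].
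\]
The word $w_1[\half]$ satisfies the three conditions with $k-1$ in place of $k$, and $(w_1[\half])^\downarrow = w^\downarrow[\half]$.
The claim follows by induction.

Finally, $A(w^\downarrow)$ is irreducible by \eqref{A2}.
By Lemma \ref{l:homology}, $A(w^\downarrow)[\frac{n_0}{2}]$ is thus the unique irreducible quotient of $\Theta_{r,s}(\pi)$.
This proves Theorem \ref{t:lds}\eqref{lds2}.

\section{Proof of Theorem \ref{t:temp}}
\label{s:temp}

In this section, we pass from (limits of) discrete series to tempered representations.
The following lemma replaces the appeal to \cite{atobe} in \cite{ichino}.
Its proof is the corank one case of Kudla's argument \cite{kudla}, carried out with distributions (compare \cite{gx}).

\begin{lem}
\label{l:descent}
Let $\pi = I(\xi,\pi_1)$ be irreducible, where $\xi$ is a unitary character with $\xi|_{\R^\times} \ne \sgn^{n-1}$.
If $\theta_{r,s}(\pi) \ne 0$, then $r,s>0$ and $\theta_{r-1,s-1}(\pi_1) \ne 0$.
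\end{lem}

\begin{proof}
By Bao--Sun \cite{bs}, the algebraic and smooth theta correspondences agree for unitary dual pairs.
We may therefore work with smooth Weil representations and Casselman--Wallach representations.
Let $V$ be the Hermitian space of signature $(r,s)$, and $W_1$ the skew-Hermitian space of signature $(p-1,q-1)$.
Let $\omega_1$ now denote the smooth Weil representation of $\U(W_1) \times \U(V)$, and $\sigma$ the action on it of the Heisenberg group of $V \otimes W_1$.

In the mixed model (see \cite{kudla} or \cite[\S 7]{gi}), the Weil representation of $G \times G'$ is realized on the Schwartz space $\cS(V,\omega_1)$.
An element $(t,g)$ of the Levi subgroup $\C^\times \times \U(W_1)$ sends $\varphi(v)$ to $\chi_V(t) |t|^m \omega_1(g) \varphi(\bar t v)$.
The unipotent radical contains elements that send $\varphi(v)$ to
\[
 \psi(u \langle v,v \rangle) \varphi(v) \quad (u \in \R), \qquad \sigma(v \otimes b) \varphi(v) \quad (b \in W_1).
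\]
Frobenius reciprocity gives a nonzero continuous map $\ell : \cS(V,\omega_1) \to \pi_1$ that is invariant under the unipotent radical and intertwines $(t,g)$ with $\xi(t) |t|^{n-1} \pi_1(g)$.

Suppose that $\ell$ is supported at $0$.
Fixing a suitable vector in $\omega_1$ and a suitable functional on $\pi_1$, we obtain a nonzero homogeneous distribution on $V$ supported at $0$.
It is a combination of derivatives of the delta function, so
\[
 \xi(t) \chi_V(t)^{-1} |t|^{n-1-m} = t^\alpha \bar t^{\beta}
\]
for some integers $\alpha,\beta \ge 0$.
Taking absolute values gives $\alpha+\beta = n-1-m$, and then $\xi|_{\R^\times} = \sgn^{n-1}$.
This is a contradiction.

Differentiating in $u$ shows that $\ell$ kills all multiples of $\langle v,v \rangle$.
Its support therefore contains an isotropic vector $v_0 \ne 0$, and in particular $r,s>0$.
Choose a neighborhood $U$ of $v_0$ in $V \smallsetminus \{0\}$ and a smooth map $h : U \to \U(V)$ such that $h(v) v_0 = v$ for all isotropic $v \in U$.
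For $f \in C_c^\infty(U)$, define a continuous $\U(W_1)$-map $\ell_f : \omega_1 \to \pi_1$ by
\[
 \ell_f(\varphi_1) = \ell \big( v \mapsto f(v) \, \omega_1(h(v)) \varphi_1 \big).
\]
The functions on the right span a dense subspace of $C_c^\infty(U,\omega_1)$, so $\ell_f \ne 0$ for some $f$.
For $b \in W_1$, the function
\[
 v \mapsto f(v) \big( \sigma(v \otimes b) \, \omega_1(h(v)) - \omega_1(h(v)) \, \sigma(v_0 \otimes b) \big) \varphi_1
\]
vanishes on the isotropic vectors.
Since $\langle v,v \rangle$ has no critical point in $U$, this function is $\langle v,v \rangle$ times a test function, and $\ell$ kills it.
It follows that $\ell_f$ is invariant under $\sigma(v_0 \otimes W_1)$.

Now use the mixed model $\cS(W_1,\omega_2)$ of $\omega_1$ attached to the isotropic line $\C v_0$, where $\omega_2$ is the Weil representation of $\U(W_1) \times \U(r-1,s-1)$.
There the operators $\sigma(v_0 \otimes b)$ are the multiplications by all unitary characters of $W_1$.
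So $\ell_f$ factors through evaluation at $0$, which is a $\U(W_1)$-map onto $\omega_2$.
We obtain a nonzero continuous $\U(W_1)$-map $\omega_2 \to \pi_1$.
Its restriction to the Fock model shows that $\theta_{r-1,s-1}(\pi_1) \ne 0$.
\end{proof}

We can now prove Theorem \ref{t:temp}.
If $\theta_{r,s}(\pi) \ne 0$, then $d$ applications of Lemma \ref{l:descent} show that $d \le \min\{r,s\}$ and $\theta_{r-d,s-d}(\pi_0) \ne 0$.

Conversely, assume these two conditions.
The induction principle \cite[Theorem 4.5.5]{paul1} says that some irreducible subquotient of $I(\xi_1,\dots,\xi_d,\pi_0)$ lifts to an irreducible subquotient of
\[
 I(\xi_1 \chi_V^{-1} \chi_W, \dots, \xi_d \chi_V^{-1} \chi_W, \theta_{r-d,s-d}(\pi_0)).
\]
The first module is the irreducible representation $\pi$.
The characters $\xi_i \chi_V^{-1} \chi_W$ satisfy \eqref{eq:parity} with $m$ in place of $n$, and $\theta_{r-d,s-d}(\pi_0)$ is a nonzero weakly fair $A_\fq(\lambda)$ by Theorem \ref{t:lds}.
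So the second module is irreducible by Matumoto's theorem (\S \ref{ss:tempered}), and it equals $\theta_{r,s}(\pi)$.
\qed

\end{document}
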